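\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\df}{df}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\op}[1]{\lVert #1\rVert}
\newcommand{\hs}[1]{\lVert #1\rVert_{\mathrm{HS}}}
\newcommand{\ps}[2]{\langle #1,#2\rangle}
\newcommand{\Fh}{\widehat F}
\newcommand{\Ch}{\widehat C}
\newcommand{\Bh}{\widehat B}
\newcommand{\gh}{\widehat g}
\newcommand{\lh}{\widehat\lambda}
\newcommand{\lmin}{\widehat\lambda_0}
\newcommand{\lopt}{\widehat\lambda_{\mathrm{opt}}}
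\newcommand{\Ct}{\widetilde C}

\begin{document}

\title{A short proof of the oracle inequality for linear estimators\\
calibrated with minimal penalties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper revisits the selection of a linear estimator in regression when the
noise variance is unknown. Arlot and Bach estimate the variance with a minimal
penalty, insert the estimate in Mallows' $C_L$, and prove an oracle inequality
for collections made of polynomially many matrices and ridge paths.
We give a short, self-contained proof of their theorem under the same
assumptions. The bias of an estimator is removed by projecting out one
direction, and a ridge estimator is written as an average of truncations, so
that $O(n)$ elementary tail bounds control a whole path. The proof needs
neither chaining nor a discretization of the regularization parameter, and it
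slightly improves the remainder term.
\end{abstract}

\section{Introduction}

Kernel ridge regression, smoothing splines and nearest-neighbor rules all
estimate a signal by applying a matrix to the observations. Mallows' $C_L$
\cite{Mal73} chooses this matrix from the data, but it requires the variance of
the noise. Extending the minimal penalties of Birg\'e and Massart \cite{BM07}
(see also \cite{AM09}), Arlot and Bach \cite{AB} showed that the variance can
be read from a jump in the selected degrees of freedom. Their main theorem
\cite[Theorem~3]{AB} states that the resulting procedure satisfies a
non-asymptotic oracle inequality with leading constant arbitrarily close to one.

In this paper, we reprove that theorem, together with the two theorems on which
it rests. The original argument centers the loss at its expectation and controls
four random remainders. Along a ridge path, two of them require an entropy
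integral, concentration for the supremum of a Gaussian process, and a count of
the critical points of rational functions. The other two require a grid. The
jump is then located through a case analysis.

The main contribution of the paper is to replace this argument by three
inequalities in which neither the bias nor the expected loss appears
(Proposition~\ref{pro.key}). They come from two observations.
\begin{itemize}
\item The bias of a linear estimator is a single vector. Projecting it out
leaves a centered quadratic form, and gives bounds in terms of the realized
loss that hold for all multiples of the bias at once (Lemma~\ref{le.proj}).
\item Up to such multiples and a change of scale, the error of a ridge
estimator is an average of sums of two pieces, taken from a fixed list of $2n$
pieces. The bounds survive this averaging (Section~\ref{A.ridge}).
\end{itemize}
The only probabilistic tools are the usual tail bounds for one linear form and
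one quadratic form of a Gaussian vector. Sections~\ref{sec.linear}
and~\ref{sec.selection} describe the problem and earlier work,
Section~\ref{sec.main} states the results, and the proofs are in the Appendix.

\section{Linear estimators}\label{sec.linear}
This section fixes the model and recalls the main examples.

\subsection{Framework and notation}
We observe $Y=F+\varepsilon\in\R^n$, where the signal $F$ is deterministic and
$\varepsilon$ is centered with covariance $\sigma^2I$. Both $F$ and $\sigma>0$
are unknown. Deterministic $n\times n$ matrices $(A_\lambda)_{\lambda\in\Lambda}$
define the estimators $\Fh_\lambda=A_\lambda Y$, with degrees of freedom
$\df(\lambda)=\tr A_\lambda$.

We write $|\cdot|$ and $\ps{\cdot}{\cdot}$ for the Euclidean norm and inner
product, $\op{A}$ for the operator norm, and $\hs{A}^2=\tr(A^\top A)$.
As in \cite{AB}, the minimizers below are assumed to exist and to be chosen
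measurably.

\subsection{Examples of linear estimators}
Least squares on a subspace corresponds to an orthogonal projection. Kernel
ridge regression corresponds to the path
$\tau\mapsto K(K+n\tau I)^{-1}$, where $K$ is symmetric positive semi-definite.
These matrices satisfy $\op A\le1$ and $\hs A^2\le\tr A$. Nearest-neighbor and
Nadaraya--Watson matrices need not be symmetric, and their norm can exceed one.
We refer to \cite[Section~2]{AB} for details.

\section{Linear estimator selection}\label{sec.selection}
We first write the two selection criteria in the form used by the proofs, and
then review related work.

\subsection{Unbiased risk estimation}
Expanding $Y-AY=\varepsilon-(AY-F)$ gives, for all $A$ and $C$,
\begin{equation}\label{eq.mallows}
|Y-AY|^2+2C\tr A-|\varepsilon|^2
=|AY-F|^2-2\bigl(\ps{\varepsilon}{AY-F}-C\tr A\bigr)\enspace.
\end{equation}
When $C=\sigma^2$, the last bracket is centered. An oracle inequality follows
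if this bracket is small compared with the loss $|AY-F|^2$.

\subsection{Minimal and optimal penalties}
The optimal penalty in Eq.~\eqref{eq.mallows} is proportional to $\tr A$,
whereas the minimal penalty of \cite{AB} is proportional to $2\tr A-\hs A^2$.
In terms of the residual matrix $B=I-A$,
\begin{equation}\label{eq.residual}
|Y-AY|^2+C\bigl(2\tr A-\hs A^2\bigr)=|BY|^2-C\hs B^2+Cn\enspace.
\end{equation}
Informally, $|BY|^2$ cannot be much smaller than $\sigma^2\hs B^2$, whatever the
signal, and it is close to this value when the bias is small. The criterion
therefore favors a small $\hs B$ when $C<\sigma^2$, and a large $\hs B$ when
$C>\sigma^2$. Appendix~\ref{A.mini} makes this rigorous.

\subsection{Related work}
The algorithm and the theorems are due to Arlot and Bach \cite{AB}. We also
keep from their proof the two competitors used to locate the jump, the use of
$\tr A\le\sqrt n\hs A$, and the passage to expectations. Their variance estimate
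is applied to multi-task regression in \cite{SAB12}. The survey \cite{Arl19}
gives a self-contained proof for finite collections of projections, and relates
minimal penalties to residual-based variance estimators.

Non-asymptotic results for paths of ordered smoothers start with Kneip
\cite{Kne94}; see also \cite{KPY14,CG06}. Bellec and Yang \cite{BY19} obtain
sharper bounds by aggregation when the variance is known. These works cover
more general paths than ours, and the proofs in \cite{KPY14,BY19} use chaining.

The closest antecedent of our treatment of ridge paths is Li's asymptotic
analysis of $C_L$ \cite{Li86}. Li splits the spectrum at the regularization
parameter and removes monotone weights by a lemma of Speckman \cite{Spe85}.
Our averaging over level sets is an integral form of that summation by parts.
Likewise, treating the signal as one extra direction is a familiar device for
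projection estimators \cite[Chapter~2]{Gir14}. We adapt this device to arbitrary
matrices. Combined with the averaging, it bounds the error of $C_L$ directly by
the realized loss along the whole path.

\section{Main results}\label{sec.main}
We recall the algorithm and the assumptions of \cite{AB}, and then state the
three theorems.

\subsection{Algorithm}\label{sec.algo}
For $C\ge0$, let
\begin{align*}
\lmin(C)&\in\argmin_{\lambda\in\Lambda}
 \bigl\{|Y-\Fh_\lambda|^2+C\bigl(2\tr A_\lambda-\hs{A_\lambda}^2\bigr)\bigr\}
 \enspace,\\
\lopt(C)&\in\argmin_{\lambda\in\Lambda}
 \bigl\{|Y-\Fh_\lambda|^2+2C\tr A_\lambda\bigr\}\enspace.
\end{align*}
The algorithm has three steps.
\begin{enumerate}
\item Compute the map $C\mapsto\lmin(C)$.
\item Choose $\Ch$ with $n/10\le\df(\lmin(\Ch))\le n/3$.
\item Return $\lh=\lopt(\Ch)$.
\end{enumerate}
Step~2 may have no solution, so we allow more generally any $\Ch\in[C_-,C_+]$,
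where
\[
C_-=\inf\{C\ge0:\df(\lmin(C))\le n/3\}\enspace,\qquad
C_+=\sup\{C\ge0:\df(\lmin(C))\ge n/10\}\enspace,
\]
with $\inf\emptyset=+\infty$ and $\sup\emptyset=0$. Every $C\ge0$ belongs to one
of these two sets, so $C_-\le C_+$. The interval contains every solution of
step~2. If $\Ch=+\infty$, the output is arbitrary; this does not happen on the
event of Theorem~\ref{thm.mini}.

\subsection{Assumptions}
\begin{description}
\item[(HA)] There are $M\ge1$ and $\kappa\in(0,2)$ such that, for all
$\lambda\in\Lambda$,
\[
\op{A_\lambda}\le M\enspace,\qquad \tr A_\lambda\le n\enspace,\qquad
\hs{A_\lambda}^2\le(2-\kappa)\tr A_\lambda\enspace.
\]
\item[(H$\Lambda$)] The collection contains $I$, and
$\Lambda\subset\Lambda_0\cup(\{1,\dots,N\}\times[0,+\infty])$, where
$\card\Lambda_0\le C_dn^{\alpha_d}$ and $N\le C_rn^{\alpha_r}$ with
$\alpha_d,\alpha_r\ge0$. For each $i\le N$, there is a symmetric positive
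semi-definite $K_i$ such that $A_{(i,\tau)}=K_i(K_i+n\tau I)^{-1}$ for
$0<\tau<\infty$, while $A_{(i,0)}=I$ and $A_{(i,\infty)}=0$.
\item[(HN)] $\varepsilon\sim\mathcal N(0,\sigma^2I)$.
\item[(Hbias)] Some $\lambda_1\in\Lambda$ satisfies $\df(\lambda_1)\le\sqrt n$
and $|(I-A_{\lambda_1})F|^2\le\sigma^2\sqrt{n\ln n}$.
\end{description}
Given $\delta\ge2$, we set
\[
\Ct=6C_d+C_r\enspace,\qquad
\gamma=\max\{\alpha_d,\alpha_r+2\}+\delta\enspace,\qquad
x=1+\gamma\ln n\enspace.
\]
Theorems~\ref{thm.mini} and~\ref{thm.algo} require
\begin{equation}\label{eq.n}
n\ge\max\{64M^2x,\ 10^4\kappa^{-2}\}\enspace,
\end{equation}
which holds for all $n$ larger than some $n_0(\kappa,\gamma,M)$.

\subsection{Minimal penalty}
\begin{theorem}\label{thm.mini}
Assume \textup{(HA)}, \textup{(H$\Lambda$)}, \textup{(HN)}, \textup{(Hbias)} and
Eq.~\eqref{eq.n}. With probability at least $1-\Ct n^{-\delta}$, for every
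$C\ge0$,
\begin{align}
\df(\lmin(C))\le\frac n3
&\quad\Longrightarrow\quad
C\ge\Bigl(1-12M\sqrt{\frac xn}\Bigr)\sigma^2\enspace,\label{eq.below}\\
\df(\lmin(C))\ge\frac n{10}
&\quad\Longrightarrow\quad
C\le\Bigl(1+\frac{200M}\kappa\sqrt{\frac xn}\Bigr)\sigma^2\enspace.
\label{eq.above}
\end{align}
\end{theorem}
The proof is in Appendix~\ref{A.mini}. Since $\gamma\ge4$ and
$x\le\frac43\gamma\ln n$, the two relative errors are at most
$7M\gamma\sqrt{\ln(n)/n}$ and $116M\kappa^{-1}\gamma\sqrt{\ln(n)/n}$. This gives
\cite[Theorem~1]{AB}.

\subsection{Oracle inequality}
\begin{theorem}\label{thm.oracle}
Assume \textup{(HA)}, \textup{(H$\Lambda$)}, \textup{(HN)} and $n\ge11$. With
probability at least $1-\Ct n^{-\delta}$, for all $C\ge c\ge0$ and
$\eta\in(0,2)$,
\begin{equation}\label{eq.oracle}
\begin{split}
|\Fh_{\lopt(C)}-F|^2\le{}&(1+\eta)\inf_{\lambda\in\Lambda}
 \bigl\{|\Fh_\lambda-F|^2+2(C-c)\df(\lambda)\bigr\}\\
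&+\frac{32n}\eta\Bigl(\frac c{\sigma^2}-1\Bigr)^2\sigma^2
 +\Bigl(24M^2+\frac{11000}\eta\Bigr)x\sigma^2\enspace.
\end{split}
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{A.oracle}. The choices $c=\min\{C,\sigma^2\}$ and
$c=C$ give the two inequalities of \cite[Theorem~2]{AB}.

\subsection{Combined result}
\begin{theorem}\label{thm.algo}
Let $\lh$ be the output of the algorithm of Section~\ref{sec.algo}, and let
$\beta=2\cdot10^6$. Under the assumptions of Theorem~\ref{thm.mini}, with
probability at least $1-\Ct n^{-\delta}$, for every $\eta\in(0,2)$,
\begin{equation}\label{eq.main}
\frac1n|\Fh_{\lh}-F|^2\le(1+\eta)\inf_{\lambda\in\Lambda}
\frac1n|\Fh_\lambda-F|^2+\frac{\beta M^2\gamma}{\kappa^2}\,
\frac{\sigma^2\ln n}{\eta n}\enspace.
\end{equation}
Moreover, taking $\delta=2$, for every $\eta\in(0,2)$,
\begin{equation}\label{eq.mainE}
\begin{split}
\E\Bigl[\frac1n|\Fh_{\lh}-F|^2\Bigr]\le{}&(1+\eta)\,
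\E\Bigl[\inf_{\lambda\in\Lambda}\frac1n|\Fh_\lambda-F|^2\Bigr]
+\frac{\beta M^2\gamma}{\kappa^2}\,\frac{\sigma^2\ln n}{\eta n}\\
&+\frac{2\sqrt{\Ct}\,\bigl(2M^2\sigma^2+(1+M)^2n^{-1}|F|^2\bigr)}n\enspace.
\end{split}
\end{equation}
\end{theorem}
The proof is in Appendix~\ref{A.algo}.

\subsection{Comparison with previous results}
Theorem~\ref{thm.algo} has the assumptions, the probability and the leading
constant of \cite[Theorem~3]{AB}. Its remainder is proportional to $\gamma$
instead of $\gamma^2$, and the condition on $n$ is explicit.

\begin{remark}
The constant in the remainder is called numerical in the statement of
\cite[Theorem~3]{AB}. The value chosen in the proof there is of order
$\kappa^{-2}$, so it is numerical once $\kappa$ is fixed; the standard examples
have $\kappa=1$. We display this factor, and Appendix~\ref{A.kappa} shows that
it cannot be removed.
\end{remark}

\begin{remark}
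The relaxed form of step~2 in \cite{AB} returns a value within a factor
$1+O(\sqrt{\ln(n)/n})$ of $[C_-,C_+]$. Since Theorem~\ref{thm.oracle} holds for
all $C$ simultaneously, the same proof covers this rule, with a larger $\beta$.
\end{remark}

\section{Conclusion}
\paragraph{A finite set of conditions.}
The oracle inequality is a deterministic consequence of five tail bounds per
isolated matrix, $O(n)$ tail bounds per ridge path, and two more for the
low-bias estimator. Their number does not depend on the size of the signal or
on the spread of the eigenvalues.

\paragraph{Future directions.}
Apart from one fourth moment, the law of the noise enters only through
Lemma~\ref{le.gauss}. The Hanson--Wright inequality \cite{RV13} should therefore
give a version for sub-Gaussian noise that includes ridge paths. We have not
worked out its constants.

\appendix
\section*{Appendix}

\section{Notation and first computations}\label{A.notation}
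Dividing $Y$ by $\sigma$ and $C$ by $\sigma^2$, we assume that $\sigma=1$. Thus
$Y=F+\xi$, where $\xi$ is a standard Gaussian vector. We put
$z=\gamma\ln n=x-1$. The error of the estimator $AY$ is
\[
g_A=AY-F=A\xi+(A-I)F\enspace.
\]
Every square matrix $T$ satisfies $|\tr T|\le\sqrt n\hs T$, by the
Cauchy--Schwarz inequality. By (HA), every $A$ in the collection satisfies
$\tr A\ge0$, $\op{I-A}\le2M$ and
\begin{equation}\label{eq.B}
n-2\tr A\le\hs{I-A}^2\le n-\kappa\tr A\le n\enspace.
\end{equation}

\section{Key concentration inequalities}\label{A.key}
The three results stated here are proved in Appendix~\ref{A.proofs}.

\subsection{Linear and quadratic functions of the noise}
The first lemma is classical; see \cite[Lemma~1]{LM00}.

\begin{lemma}\label{le.gauss}
For a fixed vector $v$ and a fixed square matrix $S$, each of the following
inequalities holds with probability at least $1-e^{-z}$:
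\begin{align}
|\ps\xi v|&\le\sqrt{2z}\,|v|\enspace,\label{eq.lin}\\
\ps\xi{S\xi}-\tr S&\le2\sqrt z\,\hs S+2z\op S\enspace,\label{eq.upper}\\
|S\xi|^2&\ge\hs S^2-2\sqrt z\,\op S\,\hs S\enspace.\label{eq.lower}
\end{align}
\end{lemma}

\begin{lemma}\label{le.proj}
Fix a square matrix $T$ and a vector $v$. With probability at least $1-e^{-z}$,
for all $t\in\R$, the vector $g=T\xi+tv$ satisfies
\begin{equation}\label{eq.i}
\hs T\le|g|+2\op T\sqrt x\enspace.
\end{equation}
With probability at least $1-4e^{-z}$, for all $t\in\R$, it satisfies both
Eq.~\eqref{eq.i} and
\begin{equation}\label{eq.ii}
|\ps\xi g-\tr T|\le(2+\sqrt2)\sqrt x\,|g|+6\op T\,x\enspace.
\end{equation}
\end{lemma}

\subsection{The event $\Omega$}
\begin{proposition}\label{pro.key}
Assume \textup{(HA)}, \textup{(H$\Lambda$)} and \textup{(HN)}. With probability
at least $1-(5\card\Lambda_0+(9n+10)N)e^{-z}$, every matrix $A$ in the
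collection satisfies
\begin{align}
\hs{I-A}&\le|Y-AY|+4M\sqrt x\enspace,\label{eq.a}\\
\hs A&\le|g_A|+3M\sqrt x\enspace,\label{eq.b}\\
|\ps\xi{g_A}-\tr A|&\le7\sqrt x\,|g_A|+12Mx\enspace.\label{eq.c}
\end{align}
\end{proposition}

Let $\Omega$ be this event. When (Hbias) is assumed, we put
$B_1=I-A_{\lambda_1}$ and also require on $\Omega$ that Eq.~\eqref{eq.lin} hold
for $v=B_1^\top B_1F$, and Eq.~\eqref{eq.upper} for $S=B_1^\top B_1$. In that
case $A_{\lambda_1}\ne I$, so $\card\Lambda_0\ge2$ or $N\ge1$. Since
$9n+12\le n^2$ for $n\ge11$, in both cases
\[
\mathbb P(\Omega^c)\le(6\card\Lambda_0+n^2N)\,n^{-\gamma}\le\Ct n^{-\delta}
\enspace.
\]
Appendices~\ref{A.mini} and~\ref{A.oracle} are deterministic arguments on
$\Omega$.

\section{Minimal penalty (proof of Theorem~\ref{thm.mini})}\label{A.mini}
By Eq.~\eqref{eq.residual}, the matrix $\Bh=I-A_{\lmin(C)}$ minimizes
$|BY|^2-C\hs B^2$ among the matrices $B=I-A_\lambda$.

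\subsection{Below the minimal penalty}
Comparison with $B=0$ gives $|\Bh Y|\le\sqrt C\hs\Bh$. By Eq.~\eqref{eq.a},
\[
(1-\sqrt C)\hs\Bh\le4M\sqrt x\enspace.
\]
If $\df(\lmin(C))\le n/3$, then $\hs\Bh\ge\tr\Bh/\sqrt n\ge\frac23\sqrt n$.
Hence $1-C\le2(1-\sqrt C)\le12M\sqrt{x/n}$, which is Eq.~\eqref{eq.below}.

\subsection{Above the minimal penalty}
Let $C>1$ and $\df(\lmin(C))\ge n/10$. Comparison with $B_1$ gives
\begin{equation}\label{eq.compare}
(C-1)\bigl(\hs{B_1}^2-\hs\Bh^2\bigr)\le
\bigl(\hs\Bh^2-|\Bh Y|^2\bigr)+\bigl(|B_1Y|^2-\hs{B_1}^2\bigr)\enspace.
\end{equation}
By Eq.~\eqref{eq.B} and~\eqref{eq.n}, the factor multiplying $C-1$ is at least
$\kappa n/10-2\sqrt n\ge2\kappa n/25$. By Eq.~\eqref{eq.a} and~\eqref{eq.B},
\[
\hs\Bh^2-|\Bh Y|^2\le2\hs\Bh\bigl(\hs\Bh-|\Bh Y|\bigr)\le8M\sqrt{nx}\enspace.
\]
Finally, $\op{B_1}\le2M$ and $\hs{B_1^\top B_1}\le2M\sqrt n$. Expanding
$|B_1\xi+B_1F|^2$ and using the two bounds added to $\Omega$, we get
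\begin{align*}
|B_1Y|^2-\hs{B_1}^2
&\le4M\sqrt{nx}+8M^2x+4M\sqrt{2x}\,|B_1F|+|B_1F|^2\\
&\le4M\sqrt{nx}+16M^2x+2|B_1F|^2\le8M\sqrt{nx}\enspace.
\end{align*}
The last step uses $n\ge64M^2x$ and $|B_1F|^2\le\sqrt{nx}$.
So Eq.~\eqref{eq.compare} yields $(C-1)\,2\kappa n/25\le16M\sqrt{nx}$, which is
Eq.~\eqref{eq.above}.\qed

\section{Oracle inequality (proof of Theorem~\ref{thm.oracle})}\label{A.oracle}
Let $\rho=7\sqrt x+|c-1|\sqrt n$. Eq.~\eqref{eq.b}, Eq.~\eqref{eq.c} and
$|\tr A|\le\sqrt n\hs A$ show that, for every $A$ in the collection,
\[
|\ps\xi{g_A}-c\tr A|\le\rho\,\bigl(|g_A|+3M\sqrt x\bigr)\enspace.
\]
Let $\gh$ be the error of $\Fh_{\lopt(C)}$. We compare the values of
Eq.~\eqref{eq.mallows} at $A_{\lopt(C)}$ and at $A$, and drop the nonnegative
term $2(C-c)\df(\lopt(C))$. This gives
\[
|\gh|^2\le|g_A|^2+2(C-c)\tr A+2\rho\,\bigl(|\gh|+|g_A|\bigr)+12M\rho\sqrt x
\enspace.
\]
Apply $2\rho y\le\theta y^2+\rho^2/\theta$ to $y=|\gh|$ and to $y=|g_A|$, with
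$\theta=\eta/(2+\eta)$. Then divide by $1-\theta$. Since
$\frac{1+\theta}{1-\theta}=1+\eta$, $\frac1{1-\theta}=1+\frac\eta2\le2$ and
$\frac2{\theta(1-\theta)}\le\frac{16}\eta$, we obtain
\[
|\gh|^2\le(1+\eta)\bigl(|g_A|^2+2(C-c)\tr A\bigr)
+\frac{16\rho^2}\eta+24M\rho\sqrt x\enspace.
\]
As $24M\rho\sqrt x\le6\rho^2+24M^2x$ and $\eta<2$, the last two terms sum to at
most $28\rho^2/\eta+24M^2x$. Eq.~\eqref{eq.oracle} follows from
$\rho^2\le\frac87n(c-1)^2+392x$.\qed

\section{Proof of Theorem~\ref{thm.algo}}\label{A.algo}
On $\Omega$, Eq.~\eqref{eq.below} bounds $C_-$ from below and
Eq.~\eqref{eq.above} bounds $C_+$ from above. Hence
$|\Ch-1|\le200M\kappa^{-1}\sqrt{x/n}$. Take $c=C=\Ch$ in Eq.~\eqref{eq.oracle}.
Since $M\ge1$, $\kappa<2$ and $\eta<2$, the remainder is at most
\[
\bigl(32\cdot200^2+4\cdot11048\bigr)\frac{M^2x}{\kappa^2\eta}
\le\frac{\beta M^2\gamma\ln n}{\kappa^2\eta}\enspace,
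\]
where we used $x\le\frac43\gamma\ln n$. This proves Eq.~\eqref{eq.main}.

Whatever $\lh$ is, $|\Fh_{\lh}-F|^2\le2M^2|\xi|^2+2(1+M)^2|F|^2$. Also,
$\E|\xi|^4=n^2+2n\le4n^2$. For $\delta=2$, the Cauchy--Schwarz inequality thus
gives
\[
\E\bigl[\one_{\Omega^c}\,|\Fh_{\lh}-F|^2\bigr]
\le\frac{\sqrt{\Ct}}n\bigl(4M^2n+2(1+M)^2|F|^2\bigr)\enspace.
\]
Dividing by $n$ and adding the bound on $\Omega$ proves
Eq.~\eqref{eq.mainE}.\qed

\section{Proof of the concentration inequalities}\label{A.proofs}

\subsection{Proof of Lemma~\ref{le.gauss}}
Eq.~\eqref{eq.lin} is the standard bound on the normal tail. For the other two
inequalities, we recall the Chernoff argument of \cite{LM00}. Let $S\ne0$, let
$d_1,\dots,d_n$ be the eigenvalues of $(S+S^\top)/2$, and let $m\ge0$ be an upper
bound on them. Then $\sum_jd_j^2\le\hs S^2$. For $u<1/2$, we have
$-u-\frac12\ln(1-2u)\le u^2/(1-2\max\{u,0\})$. So, for $t>0$ with $2mt<1$,
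\[
\ln\E\,e^{t(\ps\xi{S\xi}-\tr S)}
=\sum_j\Bigl(-td_j-\frac12\ln(1-2td_j)\Bigr)
\le\frac{t^2\hs S^2}{1-2mt}\enspace.
\]
By Markov's inequality with $t=\sqrt z/(\hs S+2m\sqrt z)$, the variable
$\ps\xi{S\xi}-\tr S$ exceeds $2\sqrt z\hs S+2mz$ with probability at most
$e^{-z}$. Taking $m=\op S$ gives Eq.~\eqref{eq.upper}. Applying the same bound
to $-S^\top S$ with $m=0$ gives Eq.~\eqref{eq.lower}, because
$\hs{S^\top S}\le\op S\hs S$.\qed

\subsection{Proof of Lemma~\ref{le.proj}}
Choose a unit vector $u$ such that $v\in\R u$. Put $S=(I-uu^\top)T$ and
$m=\op T$. Then $\op S\le m$ and $\hs T^2-m^2\le\hs S^2\le\hs T^2$. Whatever $t$
is, we have the orthogonal decomposition
\[
g=S\xi+\ps ug\,u\enspace.
\]
When Eq.~\eqref{eq.lower} holds for $S$,
\[
|g|^2\ge|S\xi|^2\ge\hs T^2-m^2-2m\sqrt z\hs T
=\bigl(\hs T-m\sqrt z\bigr)^2-m^2x\enspace,
\]
which implies Eq.~\eqref{eq.i}. The same decomposition gives
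\[
\ps\xi g-\tr T=\bigl(\ps\xi{S\xi}-\tr S\bigr)+\ps\xi u\ps ug-\ps u{Tu}\enspace.
\]
If, in addition, Eq.~\eqref{eq.upper} holds for $S$ and for $-S$, and
Eq.~\eqref{eq.lin} holds for $u$, then the absolute value of this expression is
at most $2\sqrt x\hs T+2mx+\sqrt{2x}\,|g|$. Inserting Eq.~\eqref{eq.i} gives
Eq.~\eqref{eq.ii}.\qed

\subsection{Proof of Proposition~\ref{pro.key}}\label{A.ridge}
\paragraph{A single matrix.}
Let $v=(A-I)F$, so that $g_A=A\xi+v$ and $Y-AY=(I-A)\xi-v$.
Lemma~\ref{le.proj} for $(A,v)$ gives Eq.~\eqref{eq.b} and~\eqref{eq.c}. Its
first part for $(I-A,v)$ gives Eq.~\eqref{eq.a}. The failure probability is at
most $5e^{-z}$. This covers $\Lambda_0$ and the two endpoints of each ridge path.

\paragraph{The conditions imposed on a ridge path.}
Fix $K$, and work in an orthonormal basis in which
$K=\diag(\mu_1,\dots,\mu_n)$ with $\mu_1\ge\dots\ge\mu_n\ge0$. Let $f_j$ and
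$\xi_j$ be the coordinates of $F$ and $\xi$. Let $P_k$ be the projection on the
first $k$ coordinates, $Q_k=I-P_k$, and $K^+$ the pseudo-inverse of $K$.
For $1\le k\le n$ and $0\le l<n$, apply Lemma~\ref{le.proj} to the pairs
\begin{equation}\label{eq.pairs}
(P_k,\,P_kK^+F)\qquad\text{and}\qquad(KQ_l,\,Q_lF)\enspace,
\end{equation}
and apply its first part to $(Q_l,Q_lF)$. The failure probability is at most
$9ne^{-z}$, which completes the count in the proposition. We now show that these
conditions imply Eq.~\eqref{eq.a}--\eqref{eq.c} for $A=K(K+\tau I)^{-1}$ and
every $\tau\in(0,\infty)$.

\paragraph{Ridge as an average.}
Write $g=g_A$, and put $a_j=\mu_j/(\mu_j+\tau)$ and
$w_j=\max\{a_j,1-a_j\}\in[\frac12,1]$. Since $g_j=a_j\xi_j-(1-a_j)f_j$,
\begin{equation}\label{eq.split}
\frac1{w_j}(a_j,\ g_j)=
\begin{cases}
(1,\ \xi_j-\tau f_j/\mu_j)&\text{if }\mu_j>\tau\enspace,\\[2pt]
\tau^{-1}(\mu_j,\ \mu_j\xi_j-\tau f_j)&\text{if }\mu_j\le\tau\enspace.
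\end{cases}
\end{equation}
For $0<s<1$, define the diagonal matrix $T^s$ and the vector $g^s$ by
$(T^s_{jj},g^s_j)=\one_{w_j>s}\,(a_j,g_j)/w_j$. Integrating coordinate by
coordinate over $s\in(0,1)$ gives
\begin{gather}
A=\int T^s\,ds\enspace,\qquad g=\int g^s\,ds\enspace,\qquad
\int|g^s|^2\,ds=\sum_j\frac{g_j^2}{w_j}\le2|g|^2\enspace,\label{eq.int1}\\
\hs A^2=\int\hs{T^s}^2\,2s\,ds\enspace,\qquad
|g|^2=\int|g^s|^2\,2s\,ds\enspace.\label{eq.int2}
\end{gather}

The sequence $(w_j)$ is nonincreasing while $\mu_j>\tau$ and nondecreasing
afterwards. So $\{j:w_j>s\}$ consists of an initial segment $\{1,\dots,k\}$ on
which $\mu_j>\tau$, and a final segment $\{l+1,\dots,n\}$ on which
$\mu_j\le\tau$. Either segment may be empty. By Eq.~\eqref{eq.split},
\[
(T^s,g^s)=\bigl(P_k,\ P_k\xi-\tau P_kK^+F\bigr)
+\tau^{-1}\bigl(KQ_l,\ KQ_l\xi-\tau Q_lF\bigr)\enspace.
\]
Each summand is zero or a positive multiple of a pair $(T,T\xi+tv)$ with
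$(T,v)$ in the list \eqref{eq.pairs}. Eq.~\eqref{eq.i} and~\eqref{eq.ii} hold for
all $t$ and are homogeneous in $(T,g)$, so they apply to both summands. The two
summands have disjoint supports, and their matrices have operator norm at most
one. The triangle and Cauchy--Schwarz inequalities in $\R^2$ then give
\begin{equation}\label{eq.level}
\hs{T^s}\le|g^s|+2\sqrt{2x}\enspace,\qquad
|\ps\xi{g^s}-\tr T^s|\le(2+2\sqrt2)\sqrt x\,|g^s|+12x\enspace.
\end{equation}

\paragraph{Integration.}
The measure $2s\,ds$ is a probability on $(0,1)$. Taking $L^2(2s\,ds)$ norms in
the first inequality of Eq.~\eqref{eq.level} proves Eq.~\eqref{eq.b}, by
Eq.~\eqref{eq.int2}. Next, Eq.~\eqref{eq.int1} implies
$\int|g^s|\,ds\le\sqrt2\,|g|$. Integrating the second inequality against $ds$
therefore proves Eq.~\eqref{eq.c}, since $4+2\sqrt2<7$.

Finally, $\{j:1-a_j>s\}$ is a final segment $\{l(s)+1,\dots,n\}$, and
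Eq.~\eqref{eq.i} gives $\hs{Q_{l(s)}}\le|Q_{l(s)}Y|+2\sqrt x$. As in
Eq.~\eqref{eq.int2}, the $L^2(2s\,ds)$ norms of $\hs{Q_{l(s)}}$ and
$|Q_{l(s)}Y|$ are $\hs{I-A}$ and $|Y-AY|$. This proves Eq.~\eqref{eq.a}.\qed

\section{Supplementary material: the dependence on $\kappa$}\label{A.kappa}
This section is not used in the proofs above.

\begin{proposition}
Fix $\kappa\in(0,1]$ and $\beta'<1/(16\kappa^2)$. For all large $n$, there are a
signal and four matrices satisfying the assumptions with $M=2$ and $\sigma=1$,
for which the following holds with probability tending to one. Step~2 has a
solution $\Ch$ such that, for some $\eta\in(0,2)$,
\[
|\Fh_{\lh}-F|^2>(1+\eta)\min_\lambda|\Fh_\lambda-F|^2+\beta'\ln(n)/\eta\enspace.
\]
\end{proposition}

\begin{proof}
Let $b=\sqrt{n\ln n}$ and $\Delta=\sqrt{b\ln n}/(2\kappa)$, so that
$\sqrt b\ll\Delta\ll b\ll n$. Take $F=(\sqrt b,0,\dots,0)^\top$ and the matrices
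\[
0\enspace,\qquad I\enspace,\qquad
U=\diag\bigl(1,(2-\kappa)I_{\lfloor n/8\rfloor},0\bigr)\enspace,\qquad
V=\diag\bigl(\tfrac12,aI_{n-1}\bigr)\enspace,
\]
where $a>0$ is given by $(n-1)a^2=3b/4-\Delta$. Assumption (HA) holds for large
$n$, and the matrix $0$ satisfies (Hbias). For each of the four matrices, the
variances of $|g_A|^2$ and $\ps\xi{g_A}$ are $O(\E|g_A|^2)$, as follows from
$\operatorname{Var}(\ps\xi{S\xi}+\ps\xi v)\le2\hs S^2+|v|^2$.
Set $\Ch=1+b/(2\kappa n)$.

After subtracting $|\xi|^2$, the criterion of step~1 at $\Ch$ has mean
$|(I-A)F|^2+(\Ch-1)(2\tr A-\hs A^2)$ and fluctuations $O_P(\sqrt n)=o_P(b)$. The
mean is at most $b/8+o(b)$ for $U$, and at least $b/4$ for the other three
matrices. So $U$ is selected with probability tending to one. Since
$\tr U\in[n/10,n/3]$, the value $\Ch$ then solves step~2.

After subtracting $|\xi|^2$, the criterion of step~3 has mean
$\E|g_A|^2+2(\Ch-1)\tr A$. The criterion is of order $n$ for $I$ and $U$, and
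equals $b+o_P(\Delta)$ for $0$. For $V$, we have $\E|g_V|^2=b-\Delta+\frac14$ and
$2(\Ch-1)\tr V\sim\sqrt3\,\Delta$, so it equals
$b+(\sqrt3-1)\Delta+o_P(\Delta)$. Thus $0$ is selected with probability tending
to one. Its loss is $b$, while $V$ has loss $b-\Delta+o_P(\Delta)$. For
$\eta=\Delta/(2b)$, the right-hand side in the statement is at most
$b-(\frac12-8\beta'\kappa^2)\Delta+o_P(\Delta)$. This is less than $b$ with
probability tending to one.
\end{proof}

\end{document}
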